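\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\bp}{\bar\partial}
\newcommand{\ts}{\otimes}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Ricci eigenvalues and rational connectedness]{Positive eigenvalues of the Ricci curvature and rational connectedness}
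\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective manifold of dimension $n$ with a Hermitian metric whose Ricci curvature has at least $n-q$ positive eigenvalues everywhere. We show that the fibres of the maximal rationally connected fibration of $X$ have dimension at least $\lfloor n/(q+1)\rfloor$ if $n\le 3q+2$, or if this fibration is a bundle whose fibre is a Fano manifold with reductive automorphism group. The value $\lfloor n/(q+1)\rfloor$ is attained for all $n$ and $q$. If $K_X^{-1}$ is uniformly $q$-positive with respect to a K\"ahler metric, we obtain the stronger bound $n-q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic theme in complex geometry is that positive Ricci curvature produces rational curves. By the theorem of Campana \cite{Cam92} and Koll\'ar--Miyaoka--Mori \cite{KMM92}, a projective manifold with positive definite Ricci curvature is rationally connected. At the other extreme, Yang \cite{Yang19} proved, using \cite{BDPP13}, that for a projective manifold $X$ the following are equivalent:
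\begin{enumerate}
\item $X$ is uniruled;
\item $X$ has a Hermitian metric whose Ricci curvature has at least one positive eigenvalue at each point.
\end{enumerate}
The intermediate curvature conditions go back to Andreotti and Grauert \cite{AG62}.

\begin{definition}
Let $L$ be a line bundle on a projective manifold $X$ of dimension $n$, and let $0\le q\le n-1$.
\begin{enumerate}
\item $L$ is \emph{$q$-positive} if it has a smooth metric whose curvature has at least $n-q$ positive eigenvalues everywhere.
\item $L$ is \emph{uniformly $q$-positive with respect to} a Hermitian metric $\omega$ on $X$ if it has a smooth metric such that, everywhere, any $q+1$ eigenvalues of the curvature relative to $\omega$ have positive sum.
\item $L$ is \emph{$q$-ample} if for every coherent sheaf $\sF$ one has $H^i(X,\sF\ts L^j)=0$ for $i>q$ and $j\gg0$.
\end{enumerate}
\end{definition}

\noindent A line bundle is $q$-positive if and only if it is uniformly $q$-positive with respect to some Hermitian metric \cite[Proposition~2.2]{Yang19}. It is then $q$-ample \cite{AG62,DPS96}, but the converse fails in general \cite{Ott12}. In particular, $K_X^{-1}$ is $q$-ample whenever the first Chern--Ricci curvature of some Hermitian metric has $n-q$ positive eigenvalues everywhere.

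Let $\rd(X)$ be the \emph{rational dimension} of $X$, that is, the dimension of a general fibre of the maximal rationally connected (MRC) fibration. The two theorems above say that $\rd(X)=n$ if $K_X^{-1}$ is $0$-positive, and that $\rd(X)\ge1$ if it is $(n-1)$-positive. This raises the following question.

\begin{problem}\label{Q}
What is the smallest rational dimension of a projective $n$-fold whose Ricci curvature has at least $n-q$ positive eigenvalues everywhere?
\end{problem}

\noindent Heier and Wong \cite{HW20} proved that $\rd(X)\ge n-q$ if $\omega$ is K\"ahler and any $q+1$ eigenvalues of $\Ric(\omega)$, relative to $\omega$ itself, have positive sum. Zhang and Zhang \cite{ZZ25} treated the conformally K\"ahler case and the corresponding semipositive condition. One might therefore expect the answer to Problem~\ref{Q} to be $n-q$. It is in general much smaller. Our main result is the following lower bound.

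\begin{theorem}\label{A}
Let $X$ be a projective manifold of dimension $n$ such that $K_X^{-1}$ is $q$-ample, where $0\le q\le n-1$. Then
\begin{equation}\label{main}
\rd(X)\ \ge\ \Big\lfloor \frac{n}{q+1}\Big\rfloor
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $n\le 3q+2$;
\item $X$ is a holomorphic fibre bundle over a non-uniruled projective manifold, and the fibre is a Fano manifold with reductive automorphism group.
\end{enumerate}
\end{theorem}

\noindent Case (2) includes all bundles of rational homogeneous spaces. Case (1) comes from the next theorem, which makes no assumption on the MRC fibration.

\begin{theorem}\label{B}
Let $X$ be a projective manifold of dimension $n$. If $K_X^{-1}$ is $q$-ample and $n\ge2q+2$, then $\rd(X)\ge2$.
\end{theorem}

\noindent The inequality \eqref{main} cannot be improved for any $n$ and $q$.

\begin{theorem}\label{C}
For all $0\le q\le n-1$ there is a projective $n$-fold $X$ with $\rd(X)=\lfloor n/(q+1)\rfloor$ such that every K\"ahler class on $X$ contains a K\"ahler metric whose Ricci curvature has at least $n-q$ positive eigenvalues everywhere.
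\end{theorem}

\noindent Combining Theorems~\ref{A} and~\ref{C} with the Fano case, we obtain

\begin{corollary}\label{D}
The answer to Problem~\ref{Q} is $\lfloor n/(q+1)\rfloor$ whenever $q\ge(n-2)/3$. In dimensions $n\le5$ this is the answer for every $q$.
\end{corollary}

\noindent The construction behind Theorem~\ref{C} also shows that a single non-positive eigenvalue removes all restrictions on the base of the MRC fibration.

\begin{corollary}\label{E}
Over every projective manifold $Y$ of dimension $m\ge2$ there is a $\PP^{m-1}$-bundle with a K\"ahler metric whose Ricci curvature has at most one non-positive eigenvalue at each point. In particular, every fundamental group of a projective manifold occurs under this curvature condition.
\end{corollary}

The gap between $n-q$ and $\lfloor n/(q+1)\rfloor$ is accounted for by the K\"ahler condition on the metric used to measure eigenvalues. This metric need not be related to the metric on $K_X^{-1}$, as it is in \cite{HW20}.

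\begin{theorem}\label{F}
Let $X$ be a projective manifold of dimension $n$. If $K_X^{-1}$ is uniformly $q$-positive with respect to some K\"ahler metric, then $\rd(X)\ge n-q$.
\end{theorem}

\noindent This is sharp, as the product of $\PP^{n-q}$ with an abelian variety shows. It follows that in the examples of Theorem~\ref{C} the $q$-positive bundle $K_X^{-1}$ is not uniformly $q'$-positive with respect to any K\"ahler metric, for any $q'<n-\lfloor n/(q+1)\rfloor$.

The idea for Theorems~\ref{A} and~\ref{B} is to use the $q$-ampleness of $K_X^{-1}$ on powers of $X$. If $X\dashrightarrow Y$ has fibres of dimension $d$, we find an invariant functional on a fibre product of at most $d+1$ copies of $X$. It produces nonzero cohomology in degree $\dim Y$, which forces $\dim Y\le(d+1)q$.

\begin{remark}
We do not prove \eqref{main} for arbitrary $X$ when $q\ge1$ and $n\ge3q+3$. In that range Problem~\ref{Q} is left open, with $2$ and $\lfloor n/(q+1)\rfloor$ as lower and upper bounds for the answer. The difficulty is that for $d\ge2$ the fibres may have moduli, and that our functional may acquire poles along singular fibres.
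\end{remark}

\section{Partially positive line bundles}

We start with two standard facts.

\begin{lemma}\label{product}
Let $L$ be a $q$-ample line bundle on a projective manifold $X$, and let $a_1,\dots,a_r$ be positive integers. Then $\Lambda=L^{a_1}\boxtimes\dots\boxtimes L^{a_r}$ is $rq$-ample on $X^r$.
\end{lemma}

\begin{proof}
Let $H=A\boxtimes\dots\boxtimes A$ with $A$ ample on $X$. For each $k$, the K\"unneth formula gives $H^i(X^r,H^{-k}\ts\Lambda^j)=0$ for $i>rq$ and $j\gg0$. Any coherent sheaf $\sF$ fits in an exact sequence
$$0\to\sF'\to(H^{-k})^{\oplus N}\to\sF\to0.$$
For $i>rq$ and $j\gg0$, the group $H^i(\sF\ts\Lambda^j)$ therefore embeds in $H^{i+1}(\sF'\ts\Lambda^j)$. We conclude by descending induction on $i$.
\end{proof}

\begin{lemma}\label{psef}
Let $Y$ be a normal projective variety which is not uniruled. There is a Cartier divisor $A$ such that $H^0(Y,\sO_Y(kK_Y+A))\ne0$ for every $k\ge1$.
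\end{lemma}

\begin{proof}
Let $\mu:\tilde Y\to Y$ be a resolution. Then $K_{\tilde Y}$ is pseudo-effective \cite{BDPP13}. Hence there is a divisor $\tilde A$ such that $kK_{\tilde Y}+\tilde A$ has a section for every $k\ge1$ (\cite[Proposition~1.5]{DPS96}; see also \cite[Section~4]{Yang19}). Push these sections forward, and take $A$ Cartier with $A-\mu_*\tilde A$ linearly equivalent to an effective divisor.
\end{proof}

\noindent By Serre duality, Lemma~\ref{psef} shows that a projective manifold with $(n-1)$-ample anticanonical bundle is uniruled. Recall also that the base of the MRC fibration is not uniruled \cite{GHS03}.

Our examples are pulled back from flag manifolds. The three-dimensional flag manifold was used in a similar way by Ottem \cite{Ott12} to show that Kodaira vanishing fails for $q$-ample line bundles. Let $\Gr(r,r+q)$ be the Grassmannian of $r$-planes in $\C^{r+q}$, with tautological subbundle $S$, quotient bundle $Q$, and Pl\"ucker bundle $H=\det S^*$.

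\begin{proposition}\label{example}
Let $r\ge2$ and $q\ge1$. Let $\psi:Y\to\Gr(r,r+q)$ be a holomorphic map from a projective manifold such that $\psi^*H\ts K_Y^{-1}$ is ample. Let $f:X\to Y$ be the $\PP^{r-1}$-bundle of hyperplanes in $\psi^*S$. Then $K_X^{-1}$ is $q$-positive.
\end{proposition}

\begin{proof}
Let $\Phi$ be the manifold of flags $S'\subset S\subset\C^{r+q}$ with $\dim S'=r-1$, and put $\ell=S/S'$. The standard Hermitian product splits its tangent space as
$$T_\Phi=\Hom(S',\ell)\oplus\Hom(S',Q)\oplus\Hom(\ell,Q).$$
The first summand is the vertical tangent space over the Grassmannian. The bundle $\ell$ is the quotient of $S$ by $S'$ and a subbundle of $\C^{r+q}/S'$. Its curvature on a vector $(a,b,c)$ is therefore $|a|^2-|c|^2$.

The relative anticanonical bundle of $\Phi$ is $\det\Hom(S',\ell)=\ell^{\,r}\ts H$. Since $X=Y\times_{\Gr}\Phi$, we get
$$K_X^{-1}=\ell^{\,r}\ts f^*(\psi^*H\ts K_Y^{-1}).$$
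So $K_X^{-1}$ has a metric whose curvature on $v\in T_X$ is
\begin{equation}\label{curv}
r|a|^2-r|c|^2+|f_*v|^2_{\omega_Y},
\end{equation}
where $(a,b,c)$ is the image of $v$ in $T_\Phi$ and $\omega_Y$ is a K\"ahler metric. The subspace $\{c=0\}$ has codimension at most $q$. The form \eqref{curv} is positive definite on it, because $a\neq0$ for every nonzero vertical vector.
\end{proof}

\section{Invariant functionals on fibre products}

Let $C$ be a smooth rational curve with affine coordinate $u$. The section
$$\delta=(u_1-u_2)^2\,\partial_{u_1}\ts\partial_{u_2}$$
of $T_C\boxtimes T_C$ is invariant under $\Aut(C)$ and vanishes exactly on the diagonal. Its complement $U=C\times C\setminus\{\delta=0\}$ is affine and homogeneous under $\Aut(C)$. Let $R:\C[U]\to\C$ be the Reynolds operator, that is, the equivariant projection onto the constants. We define
$$\lambda_j:H^0\big(C\times C,(T_C\boxtimes T_C)^j\big)\to\C,\qquad \lambda_j(s)=R(s/\delta^j).$$
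This linear form does not depend on the coordinate $u$.

\begin{lemma}\label{nonzero}
Let $D$ be an effective divisor on $C\times C$. For $j\gg0$ there is a section $s$ vanishing along $D$ with $\lambda_j(s)\ne0$.
\end{lemma}

\begin{proof}
The set $I=\{a\in\C[U]: R(ab)=0\text{ for all }b\}$ is an invariant ideal not containing $1$. Since $U$ is homogeneous, $I=0$. Choose $a\ne0$ vanishing along the divisor $D|_U$, and $b$ with $R(ab)\ne0$. For $j\gg0$, the section $s=ab\,\delta^j$ is regular and vanishes along $D$.
\end{proof}

The next lemma says that $\lambda_j$ has no poles along degenerate conics.

\begin{lemma}\label{conic}
Let $f:X'\to Y$ be a surjective morphism of normal projective varieties with connected fibres and $\dim X'=\dim Y+1$. Assume that $X'$ is terminal and $-K_{X'}$ is $f$-ample. Let $W$ be a resolution of the component of $X'\times_YX'$ dominating $Y$, with maps $\rho_1,\rho_2:W\to X'$ and $g:W\to Y$. For $j\ge1$ with $jK_{X'}$ Cartier, put
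$$N_j=\sO_W(-j\rho_1^*K_{X'}-j\rho_2^*K_{X'}).$$
Then the forms $\lambda_j$ on the general fibres extend to a morphism of sheaves
$$\lambda_j:g_*N_j\longrightarrow\sO_Y(-2jK_Y).$$
\end{lemma}

\begin{proof}
The target is reflexive, so we may remove from $Y$ any closed subset of codimension at least two. The singular locus of $X'$ has codimension at least three. We may therefore assume that $X'$ and $Y$ are smooth and that all fibres are curves.

The preimage of a general complete intersection curve in $Y$ is a smooth ruled surface with relatively ample anticanonical bundle. Its singular fibres consist of two $(-1)$-curves meeting transversally. We may thus assume that all fibres of $f$ are reduced conics, embedded by $-K_{X'/Y}$. Locally on $Y$, in the analytic topology, we then have
$$X'=\{xy=t\,z^2\}\subset\PP^2\times Y,$$
where $t$ is a holomorphic function which is not identically zero. We identify $\sO(1)$ with $K_{X'/Y}^{-1}$ so that $z$ corresponds to the vector field $x\partial_x-y\partial_y$ in the chart $z=1$.

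The fibre product $X'\times_YX'$ is flat over $Y$, is a local complete intersection, and is smooth in codimension one. So it is normal and irreducible. After trivializing $K_Y$, a local section $s$ of $g_*N_j$ is thus a section of $\sO(j,j)$ on the fibre product. By base change, it is a polynomial of bidegree $(j,j)$ in two sets of variables $x,y,z$, with holomorphic coefficients.

Where $t\ne0$, choose $\tau$ with $\tau^2=t$ and use the coordinate $u=x/(\tau z)$ on the fibre. Then $z,x,y$ correspond to the vector fields
$$u\,\partial_u,\qquad \tau u^2\,\partial_u,\qquad \tau\,\partial_u .$$
Hence the coefficients of $s$ in the coordinates $u_1,u_2$ stay bounded as $t\to0$. Now $\lambda_j(s)$ is a fixed linear form in these coefficients and does not depend on the choice of $\tau$. So it is holomorphic on $\{t\ne0\}$ and locally bounded on $Y$, and it extends holomorphically.
\end{proof}

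For fibres of higher dimension, $\delta$ is replaced by the following section.

\begin{lemma}\label{invariant}
Let $F$ be a Fano manifold of dimension $d$ such that $G=\Aut(F)$ is reductive. There are positive integers $a_1,\dots,a_r$ with $r\le d+1$ such that
$$K_F^{-a_1}\boxtimes\dots\boxtimes K_F^{-a_r}$$
has a nonzero $G$-invariant section on $F^r$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of the identity component $G^0$. It acts faithfully on $F$, so $\dim T\le d$. For $x\in F^T$, let $w(x)$ be the weight of $T$ on $\det T_xF$.

We claim that $0$ lies in the convex hull of the finite set of weights $w(x)$. If not, some one-parameter subgroup $\zeta$ of $T$ pairs positively with all of them. The fixed locus of $\zeta$ has a component along which all weights of $\zeta$ on $T_F$ are non-positive, namely the one containing the limit of a general point as $\zeta\to\infty$. This component contains a $T$-fixed point by Borel's theorem, which is a contradiction.

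By Carath\'eodory's theorem there are $x_1,\dots,x_r\in F^T$ and positive integers $a_i$ such that
$$r\le d+1,\qquad \sum_i a_iw(x_i)=0.$$
Choose a maximal compact subgroup of $G^0$ containing the compact torus $T_c\subset T$. Let $\mu$ be its moment map for an invariant Fubini--Study metric on $K_F^{-1}$. The element $\mu(x_i)$ is fixed by $T_c$, so it lies in the dual of the Lie algebra of $T_c$. It therefore equals $w(x_i)$ up to a fixed normalization, and $\sum a_i\mu(x_i)=0$.

By the Kempf--Ness theorem \cite[Chapter~8]{MFK94}, the point $(x_1,\dots,x_r)$ is semistable for $G^0$. So some power of $K_F^{-a_1}\boxtimes\dots\boxtimes K_F^{-a_r}$ has a nonzero $G^0$-invariant section. The product of its translates under the finite group $G/G^0$ is nonzero and $G$-invariant. It remains to replace the $a_i$ by a common multiple of them.
\end{proof}

\section{The proofs of Theorems \ref{A}, \ref{B}, \ref{C} and \ref{F}}

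We begin with Theorem~\ref{B}.

\medskip
\noindent\emph{The proof of Theorem \ref{B}.}
Put $L=K_X^{-1}$. Since $L$ is $(n-1)$-ample, $X$ is uniruled. We assume that $\rd(X)=1$ and prove that $m:=n-1\le2q$, which contradicts $n\ge2q+2$.

\smallskip
\emph{Step 1. Passing to a conic bundle.}
By \cite[Corollary~1.3.3]{BCHM10}, there is a $K_X$-minimal model program $X\dashrightarrow X'$ ending with a Mori fibre space $f:X'\to Y$. The variety $X'$ is terminal and $\mathbb Q$-factorial, and $-K_{X'}$ is $f$-ample. On a common resolution, the pull-back of $K_X$ minus the pull-back of $K_{X'}$ is effective and exceptional over $X'$ \cite[Lemma~3.38]{KM98}.

The general fibre of $f$ is rationally connected \cite{Zha06}, so it is a rational curve. Thus $f$ is birationally the MRC fibration, $\dim Y=m$, and $Y$ is not uniruled. Let $A$ be given by Lemma~\ref{psef}.

Take $W$ as in Lemma~\ref{conic}. Blowing up further, we may assume that both $\rho_1$ and $\rho_2$ factor through the common resolution. We obtain morphisms
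$$\rho=(\rho_1,\rho_2):W\to X'\times_YX',\qquad \pi=(p_1,p_2):W\to X\times X,$$
each birational onto its image, and
\begin{equation}\label{disc}
p_i^*K_X=\rho_i^*K_{X'}+E_i,\qquad E_i\ge0 .
\end{equation}
The image of $E_i$ in $X'$ has dimension at most $n-2<m$. Hence $E_i$ does not dominate $Y$. From now on, $j$ denotes a large multiple of the Cartier index of $K_{X'}$.

\smallskip
\emph{Step 2. Removing higher direct images.}
Let $B$ be a line bundle on $W$ so ample that $R^i\rho_*B=0$ and $R^i\pi_*B=0$ for $i>0$. Let $H'$ and $H''$ be ample line bundles on $X'\times_YX'$ and $X\times X$. Their pull-backs to $W$ are big. So for suitable $k',k''$ the bundles
$$B_0=B\ts\rho^*H'^{-k'},\qquad B_1=B\ts\pi^*H''^{-k''}$$
admit inclusions $B_1\subset B_0\subset\sO_W(-g^*A)$. We fix such inclusions and put $M_j=B_1\ts\pi^*(L\boxtimes L)^j$. By \eqref{disc},
\begin{equation}\label{incl}
M_j\ \subset\ B_0\ts N_j\ \subset\ N_j(-g^*A).
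\end{equation}
By the projection formula,
\begin{equation}\label{push}
H^m(W,M_j)=H^m\big(X\times X,\ \pi_*B_1\ts(L\boxtimes L)^j\big).
\end{equation}
Moreover, $N_j$ is the pull-back under $\rho$ of a high power of a line bundle which is ample over $Y$. Since $R^i\rho_*B_0=0$ for $i>0$, Serre's vanishing theorem gives
\begin{equation}\label{acyclic}
R^ig_*(B_0\ts N_j)=0\qquad(i>0,\ j\gg0).
\end{equation}

\smallskip
\emph{Step 3. A nonzero class in degree $m$.}
Consider the morphisms
\begin{equation}\label{chain}
g_*M_j\longrightarrow g_*(B_0\ts N_j)\xrightarrow{\ \lambda_j\ }\sO_Y(-2jK_Y-A)\longrightarrow\sO_Y(K_Y).
\end{equation}
The first two come from \eqref{incl} and Lemma~\ref{conic}. The last is multiplication by a nonzero section of $(2j+1)K_Y+A$.

We claim that the composite is nonzero for $j\gg0$. Let $y\in Y$ be very general and put $C=f^{-1}(y)$. The fibre $W_y$ is a smooth surface with a birational morphism to $C\times C$, and it is disjoint from the $E_i$. On $W_y$, the inclusion $M_j\subset N_j(-g^*A)$ is therefore given by a divisor independent of $j$. So there is an effective divisor $D$ on $C\times C$, independent of $j$, such that $H^0(W_y,M_j)$ contains every section of $(T_C\boxtimes T_C)^j$ vanishing along $D$. The claim follows from Lemma~\ref{nonzero} and base change at $y$.

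The sheaf $\sO_Y(K_Y)$ is the dualizing sheaf of $Y$. Thus $\Hom(\sF,\sO_Y(K_Y))$ is dual to $H^m(Y,\sF)$ for every coherent $\sF$, and \eqref{chain} induces a nonzero map on $H^m$. In particular the map
$$H^m(Y,g_*M_j)\longrightarrow H^m\big(Y,g_*(B_0\ts N_j)\big)$$
is nonzero. By \eqref{acyclic} its target is $H^m(W,B_0\ts N_j)$. By naturality of the Leray edge map, it factors through $H^m(W,M_j)$.

Hence the group \eqref{push} is nonzero for arbitrarily large $j$. The sheaf $\pi_*B_1$ does not depend on $j$, and $L\boxtimes L$ is $2q$-ample by Lemma~\ref{product}. Therefore $m\le2q$.
\qed

\medskip
\noindent\emph{The proof of Theorem \ref{A}.}
(1) Here $\lfloor n/(q+1)\rfloor$ is $1$ or $2$. The inequality $\rd(X)\ge1$ always holds, since $K_X^{-1}$ is $(n-1)$-ample. The value $2$ occurs only if $n\ge2q+2$, and then Theorem~\ref{B} applies.

(2) Let $X\to Y$ be the bundle, with fibre $F$. Put $d=\dim F=\rd(X)$ and $m=\dim Y$. Take $a_1,\dots,a_r$ from Lemma~\ref{invariant}, and put $a=\sum a_i$. Let
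$$g:W=X\times_Y\dots\times_YX\to Y$$
be the $r$-fold fibre product, a submanifold of $X^r$. Let $\Lambda$ be the restriction to $W$ of $K_X^{-a_1}\boxtimes\dots\boxtimes K_X^{-a_r}$.

For $j\ge1$, the sheaf $g_*\Lambda^j\ts K_Y^{ja}$ is the vector bundle associated with the representation
$$H^0\big(F^r,\ K_F^{-ja_1}\boxtimes\dots\boxtimes K_F^{-ja_r}\big)$$
of the structure group $\Aut(F)$. This representation is completely reducible, and it contains a nonzero invariant vector by Lemma~\ref{invariant}. So $K_Y^{-ja}$ is a direct summand of $g_*\Lambda^j$. The higher direct images of $\Lambda^j$ vanish by Kodaira's theorem, since $F$ is Fano.

With $A$ as in Lemma~\ref{psef}, it follows that $H^m\big(W,\Lambda^j\ts g^*\sO_Y(K_Y-A)\big)$ contains
$$H^m\big(Y,\sO_Y(K_Y-A-jaK_Y)\big)=H^0\big(Y,\sO_Y(jaK_Y+A)\big)^*\ne0$$
for every $j\ge1$. Lemma~\ref{product} now gives $m\le rq\le(d+1)q$. Hence $n=m+d<(d+1)(q+1)$, which is \eqref{main}.
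\qed

\medskip
\noindent\emph{The proof of Theorem \ref{C}.}
By Yau's theorem \cite{Yau78}, the curvature of any smooth metric on $K_X^{-1}$ is the Ricci form of a K\"ahler metric in any prescribed K\"ahler class. So it suffices to find $X$ with $K_X^{-1}$ $q$-positive and the stated rational dimension. For $q=0$ take $X=\PP^n$.

For $q\ge1$, write $n=d(q+1)+e$ with $0\le e\le q$. Then $d=\lfloor n/(q+1)\rfloor\ge1$. Put $r=d+1$. Let $Y_0$ be the intersection of $\Gr(r,r+q)$ with $q-e$ general Pl\"ucker hyperplanes. It is smooth and connected, and
$$\dim Y_0=dq+e=n-d,\qquad K_{Y_0}=H^{-(r+e)}.$$
Let $Y$ be the double cover of $Y_0$ branched along a smooth divisor in $|H^{2(r+e)}|$. Then $K_Y$ is trivial and the map $\psi:Y\to\Gr(r,r+q)$ is finite. Proposition~\ref{example} gives a $\PP^d$-bundle $X\to Y$ of dimension $n$ with $K_X^{-1}$ $q$-positive. Since $Y$ is not uniruled, $\rd(X)=d$.
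\qed

\medskip
\noindent\emph{The proof of Corollary \ref{E}.}
Let $A$ be a very ample bundle on $Y$ such that $A\ts K_Y^{-1}$ is ample. A choice of $m+1$ general sections of $A$ defines a map $\psi:Y\to\PP^m\cong\Gr(m,m+1)$ with $\psi^*H=A$. Apply Proposition~\ref{example} with $r=m$ and $q=1$, and then Yau's theorem. The fundamental group of a projective bundle is that of its base, and $Y$ may be replaced by $Y\times\PP^2$ if its dimension is less than $2$.
\qed

\medskip
\noindent\emph{The proof of Theorem \ref{F}.}
Let $\omega$ be the K\"ahler metric, and let $f:X\dashrightarrow Y$ be the MRC fibration, with $Y$ smooth and projective. Suppose that $m=\dim Y\ge q+1$. Then $K_X^{-1}$ has a metric for which any $m$ curvature eigenvalues have sum at least some constant $c>0$. We fix this metric.

The saturation of $f^*K_Y$ in $\Omega^m_X$ is a line bundle $N$. Denote its inclusion by $\sigma\in H^0(X,\Omega_X^m\ts N^{-1})$. Since $K_Y$ is pseudo-effective, so is $N$. Let $e^{-\phi}$ be a singular metric on $N$ with plurisubharmonic local weights.

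We first construct a nonzero class in $H^m(X,N)$. The MRC fibration is almost holomorphic, so there is a coordinate ball $V\subset Y$ over which $f$ is a proper submersion with connected fibres. Write $dy$ for the coordinate $m$-form on $V$. Then $f^*dy$ is a frame of $N$ on $f^{-1}(V)$. The weight $\phi$ in this frame is constant on the fibres, say $\phi=\phi_0\circ f$. For a nonzero function $\chi\ge0$ in $C_c^\infty(V)$, put
$$\eta=f^*\big(\chi\,e^{\phi_0}\,\overline{dy}\big)\ts f^*dy,$$
extended by zero. This is an $N$-valued $(0,m)$-form which is square integrable with respect to $e^{-\phi}$. It is $\bp$-closed as a current, being pulled back from a form of top antiholomorphic degree. The form $\sigma\wedge\omega^{n-m}$ is smooth and $\bp$-closed, and
$$\int_X\eta\wedge\sigma\wedge\omega^{n-m}\ne0 .$$
So $\eta$ is not $\bp$-exact.

By Demailly's regularization theorem \cite[Theorem~4.1]{Dem94}, there are smooth weights $\phi_\nu$ decreasing to $\phi$ whose curvatures are at least $-\epsilon_\nu\omega$. Here the $\epsilon_\nu\ge0$ are uniformly bounded continuous functions tending to $0$ almost everywhere. We regard $N$-valued $(0,m)$-forms as $(n,m)$-forms with values in $K_X^{-1}\ts N$. Let $\|\cdot\|_\nu$ be the $L^2$ norm with weight $\phi_\nu$, and let $\eta_\nu$ be the corresponding harmonic representative of the class of $\eta$. The Bochner--Kodaira inequality gives
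\begin{equation}\label{BK}
c\,\|\eta_\nu\|_\nu^2\ \le\ m\int_X\epsilon_\nu\,|\eta_\nu|^2e^{-\phi_\nu}\,dV_\omega .
\end{equation}

The norms $\|\cdot\|_\nu$ increase with $\nu$, and $\eta_\nu$ has minimal norm in its class. So $\|\eta_\nu\|^2_\nu$ increases to a limit $l$, with $0<l<\infty$. For $\mu\ge\nu$, the form $\eta_\mu-\eta_\nu$ is exact, hence orthogonal to $\eta_\nu$ for the weight $\phi_\nu$. Therefore
$$\|\eta_\mu-\eta_\nu\|_\nu^2=\|\eta_\mu\|_\nu^2-\|\eta_\nu\|_\nu^2\ \le\ l-\|\eta_\nu\|^2_\nu .$$
It follows that $\eta_\mu$ converges in each of these norms to a form $\eta_\infty$, with
$$\|\eta_\infty-\eta_\nu\|_\nu\to0,\qquad \int_X|\eta_\infty|^2e^{-\phi}\,dV_\omega\le l .$$
The right side of \eqref{BK} is thus at most
$$2m\int_X\epsilon_\nu|\eta_\infty|^2e^{-\phi}\,dV_\omega+o(1),$$
which tends to $0$ by dominated convergence. This contradicts $l>0$. Hence $m\le q$, that is, $\rd(X)\ge n-q$.
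\qed

\end{document}
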